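# Partitioned assemblies as a projective cover: a short proof by two-valued models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maschio and Trotta proved that an implicative algebra is uniformly supercoherent if and only if its partitioned assemblies form a lex full subcategory and a projective cover of the regular completion of its tripos. We give a short proof from the definitions. A supercompact predicate determines a two-valued model of the regular logic of the tripos, and this model is its hom-functor. Fullness, faithfulness and projectivity follow together. We also show that the theorem fails if "lex subcategory" only means closure under finite limits up to isomorphism, and we give the exact condition that repairs that version.

## 1. The theorem

### Definitions

Let $\mathbb A=(\mathcal A,\le,\to,\Sigma)$ be an implicative algebra and $P$ its tripos [10]. Thus $P(I)$ is the poset reflection of $\mathcal A^I$, where $\alpha\le\beta$ means $\bigwedge_i(\alpha_i\to\beta_i)\in\Sigma$.

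Each $P(I)$ has finite meets, preserved by the reindexing maps $f^*$. These maps have left adjoints $\exists_f$ satisfying the Beck–Chevalley and Frobenius conditions. Regular logic $(\top,\wedge,=,\exists)$ is therefore sound in $P$, with equality interpreted by $\exists_\Delta\top$ [5]. We write $\vdash$ for $\le$ when displaying variables.

A predicate $\pi\in P(I)$ is **supercompact** if, whenever $v:J\to I$ and $\pi\le\exists_v\gamma$, there is a section $s$ of $v$ with $\pi\le s^*\gamma$. It is **prime** if all its reindexings are supercompact. (The term in [9] is "uniformly supercompact".) Primes are stable under reindexing. The algebra is **uniformly supercoherent** if:

- **(S1)** in each $P(I)$, finite meets of primes are prime, including the empty meet $\top$;
- **(S2)** every predicate has the form $\exists_f\pi$ with $\pi$ prime.

The clause about $\top$ is the "choice rule" of [9].

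Two categories have as objects the pairs $(A,\alpha)$ with $A$ a set and $\alpha\in P(A)$.

- In $\Gamma$, an arrow $(A,\alpha)\to(B,\beta)$ is a function $f:A\to B$ with $\alpha\le f^*\beta$.
- In $\mathbf{Reg}$, it is a predicate $\phi\in P(A\times B)$ that is strict, total and single-valued:
$$\phi(a,b)\vdash\alpha(a)\wedge\beta(b),\qquad \alpha(a)\vdash\exists b\,\phi(a,b),\qquad \phi(a,b)\wedge\phi(a,b')\vdash b=b'.$$
Composition is $(\psi\phi)(a,c)=\exists b\,(\phi(a,b)\wedge\psi(b,c))$.

An arrow $f$ of $\Gamma$ has a **graph** $\hat f=\exists_{\langle1,f\rangle}\alpha$, which is the predicate $\alpha(a)\wedge fa=b$. Graphs are arrows of $\mathbf{Reg}$, and the identities of $\mathbf{Reg}$ are the graphs of identities. Eliminating the equality gives
$$(\psi\hat f)(a,c)=\alpha(a)\wedge\psi(fa,c).\tag{1}$$
In particular, $f\mapsto\hat f$ is a functor $\Gamma\to\mathbf{Reg}$.

The category $\mathbf{PAsm}$ of **partitioned assemblies** is the full subcategory of $\Gamma$ on the pairs $(I,\pi)$ with $\pi$ prime.

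- It is a **lex full subcategory** of $\mathbf{Reg}$ if it is closed under the finite limits of $\Gamma$, and the graph functor $\mathbf{PAsm}\to\mathbf{Reg}$ is fully faithful and preserves them.
- It is a **projective cover** if its objects are projective with respect to regular epimorphisms in $\mathbf{Reg}$, and every object of $\mathbf{Reg}$ receives a regular epimorphism from one of them.

This is the sense of "lex subcategory" used in the proof in [9], which appeals to the lemma on lex subcategories of $\Gamma$ in its §5.2. Section 4 below treats the looser reading.

> **Theorem 1** (Maschio–Trotta [9, §5.6]). An implicative algebra is uniformly supercoherent if and only if $\mathbf{PAsm}$ is a lex full subcategory and a projective cover of $\mathbf{Reg}$.

### Previous proofs

The proof in [9] has four separate ingredients:

1. Full faithfulness comes from the auxiliary notions of functional supercompactness and strongly trackable object.
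2. Projectivity comes from constructing a lift and checking it by a calculation with Beck–Chevalley and Frobenius.
3. Regular epimorphisms are identified by embedding $\mathbf{Reg}$ in the topos of the tripos and quoting Pitts's description of epimorphisms there.
4. The graph functor is stated, without proof, to preserve finite limits.

Earlier, Maietti and Trotta [7] obtained the corresponding characterization of regular completions for doctrines over any base with finite limits. They used their theory of generalized existential completions and weak-subobject doctrines. In [8] they prove an analogue, by way of projective covers, for quantification along projections only. Prime predicates are due independently to them and to Frey, who also describes them by a lifting property in $\Gamma$ (see [3]). Dagnino and Pasquali [2] use projective covers to characterize a different construction, the relational quotient completion.

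### What is new

Lemma 3 replaces the first two ingredients by one observation. It needs no auxiliary classes of predicates or objects, and no lift has to be constructed or checked. Preservation of limits is a formal consequence of the same lemma. The third ingredient is replaced by a direct argument, so neither the topos nor any completion theorem enters the proof of Theorem 1. To my knowledge, Example 5 and Theorem 6 are also new.

The idea behind Lemma 3 has classical antecedents: a completely join-prime element gives a point of a frame, and a regular theory with the existence property has a term model. Lemma 2 is standard [11] and is proved here for completeness. Steps 1 and 2 below are the same elementary observations as in [9].

## 2. Two standard facts about functional relations

**Lemma 2.**

(a) Parallel arrows $\phi\le\psi$ of $\mathbf{Reg}$ are equal.

(b) An arrow $\phi:(A,\alpha)\to(B,\beta)$ is a regular epimorphism if and only if it is *surjective*, meaning $\beta(b)\vdash\exists a\,\phi(a,b)$.

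*Proof.* We reason in the regular logic of $P$.

(a) Given $\psi(a,b)$, totality yields $b'$ with $\phi(a,b')$. Then $\psi(a,b')$, so $b=b'$ and $\phi(a,b)$.

(b) Let $\phi$ be a regular epimorphism, and put $\gamma(b)=\exists a\,\phi(a,b)$, so that $\gamma\le\beta$. Viewed as an arrow into $(B,\gamma)$, the predicate $\phi$ coequalizes the same pairs. So $\chi\phi=\phi$ for some $\chi:(B,\beta)\to(B,\gamma)$. Viewed as an endomorphism of $(B,\beta)$, the predicate $\chi$ is the identity, since $\phi$ is epic. Hence $\beta(b)\vdash\chi(b,b)\vdash\gamma(b)$.

Conversely, let $\phi$ be surjective, and put $\kappa(a,a')=\exists b\,(\phi(a,b)\wedge\phi(a',b))$. By (1), an arrow $\psi$ coequalizes the graphs of the projections $(A\times A,\kappa)\rightrightarrows(A,\alpha)$ exactly when
$$\kappa(a,a')\wedge\psi(a,c)\vdash\psi(a',c).$$
This holds for $\psi=\phi$. For any such $\psi$, put $\chi(b,c)=\exists a\,(\phi(a,b)\wedge\psi(a,c))$. Then $\chi$ is strict, and it is total by surjectivity. The displayed sequent gives $\phi(a,b)\wedge\chi(b,c)\vdash\psi(a,c)$, so $\chi$ is single-valued and $\chi\phi\le\psi$. By surjectivity, any $\chi'$ with $\chi'\phi=\psi$ satisfies $\chi'\le\chi$. By (a), $\chi$ is the unique factorization of $\psi$ through $\phi$. ∎

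## 3. The proof

**Lemma 3.** Let $p=(I,\pi)$ with $\pi$ supercompact. Then the graph map $\Gamma(p,X)\to\mathbf{Reg}(p,X)$ is bijective for every $X$, and $p$ is projective in $\mathbf{Reg}$.

*Proof.* For $\alpha\in P(A)$, put
$$M\alpha=\{x\in A^I:\pi\le x^*\alpha\}=\Gamma(p,(A,\alpha)).$$
Clearly $M$ is monotone, sends finite meets to intersections, and sends reindexing to inverse image. It also sends $\exists_f$, for $f:A\to B$, to direct image:
$$M(\exists_f\alpha)=\{fx:x\in M\alpha\}.$$
Here $\supseteq$ follows from $\alpha\le f^*\exists_f\alpha$. For $\subseteq$, suppose $\pi\le y^*\exists_f\alpha$. By Beck–Chevalley, $\pi\le\exists_vw^*\alpha$, where $v,w$ are the projections of $I\times_BA$. Supercompactness gives a section $s$ of $v$ with $ws\in M\alpha$, and $fws=y$.

Since $(-)^I$ preserves products, $M$ is thus an ordinary two-valued model: every regular sequent valid in $P$ is true of the sets $M\alpha$. Arrows of $\mathbf{Reg}$, their composites and their surjectivity are all defined in regular logic. So $M$ sends each arrow $\phi:(A,\alpha)\to(B,\beta)$ to a function $M\phi:M\alpha\to M\beta$, respects composition, and, by Lemma 2(b), sends regular epimorphisms to surjections.

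Now $1_I\in M\pi$. For $\psi:p\to(A,\alpha)$ and $x\in M\alpha$, Lemma 2(a) and adjointness give
$$\hat x=\psi\iff\hat x\le\psi\iff\pi\le\langle1_I,x\rangle^*\psi\iff x=(M\psi)(1_I).$$
So $\psi\mapsto(M\psi)(1_I)$ is inverse to the graph map. It is natural because $M$ respects composition. Hence $\mathbf{Reg}(p,-)\cong M$, and this functor sends regular epimorphisms to surjections. ∎

**Proof of Theorem 1.** By Lemma 3, $\mathbf{PAsm}$ is always a full subcategory of $\mathbf{Reg}$ consisting of projectives. The following three statements therefore give both implications.

*Step 1: $\mathbf{PAsm}$ is a projective cover if and only if (S2) holds.*

By Lemma 3, every arrow from a partitioned assembly $(I,\pi)$ to $(B,\beta)$ is a graph $\hat f$. By Lemma 2(b), it is a regular epimorphism exactly when $\beta=\exists_f\pi$. This equation also makes any function $f$ an arrow of $\Gamma$.

*Step 2: $\mathbf{PAsm}$ is closed under the finite limits of $\Gamma$ if and only if (S1) holds.*

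The limit in $\Gamma$ of a finite diagram $(A_k,\alpha_k)$ is $(L,\bigwedge_k l_k^*\alpha_k)$, where $l_k:L\to A_k$ is the limit in sets. So (S1) implies closure. Conversely, closure under finite products makes $\top\in P(1)$ prime, and makes $\pi(i)\wedge\pi'(i')\in P(I\times I)$ prime for primes $\pi,\pi'\in P(I)$. Reindexing along $I\to1$ and along the diagonal gives (S1).

*Step 3: if (S2) holds, the graph functor preserves finite limits.*

Let $X$ be the limit of a finite diagram in $\Gamma$. By Lemma 3, every cone in $\mathbf{Reg}$ over this diagram with vertex in $\mathbf{PAsm}$ factors uniquely through $X$.

Take a cone with arbitrary vertex $Z$. By Step 1, choose a coequalizer $e:p\to Z$ of some pair $u,v:W\rightrightarrows p$, and an epimorphism $e':p'\to W$, with $p,p'$ in $\mathbf{PAsm}$. The cone restricted along $e$ induces $h:p\to X$. Uniqueness at $p'$ gives $hue'=hve'$. So $hu=hv$, and $h=ge$ for some $g:Z\to X$. Since $e$ is epic and $h$ is unique, $g$ is the unique factorization of the cone. ∎

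The proof uses no implication, universal quantifier, generic predicate or axiom of choice. The "if" direction uses only the cover and the fact that $\mathbf{PAsm}$ contains $(1,\top)$ and the usual binary products of its objects.

The corollary drawn in [9] follows in the usual way.

**Corollary 4.** $\mathbb A$ is uniformly supercoherent if and only if $\mathbf{PAsm}$ is a lex full subcategory of $\mathbf{Reg}$ and the induced functor $\mathbf{PAsm}_{\mathrm{reg/lex}}\to\mathbf{Reg}$ is an equivalence.

*Proof.* The category $\mathbf{Reg}$ is regular [6]. We use Carboni's criterion [1, Lemma 5.1] in the following form. Let $\mathcal C$ be a full subcategory of a regular category $\mathcal D$, with finite limits preserved by the inclusion. Then $\mathcal C_{\mathrm{reg/lex}}\to\mathcal D$ is an equivalence if and only if $\mathcal C$ is a projective cover and every object of $\mathcal D$ embeds in an object of $\mathcal C$. (Such a cover contains all projectives up to isomorphism, since retracts are equalizers.)

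By Theorem 1, only the embedding condition remains. By (S1), $(B,\top)$ is a partitioned assembly. The graph $(B,\beta)\to(B,\top)$ of the identity is monic, because composing with it leaves predicates unchanged. ∎

## 4. Closure up to isomorphism

This section is not needed for Theorem 1. It shows that the meaning of "lex subcategory" there cannot be relaxed.

Call $\mathbf{PAsm}$ **closed up to isomorphism** if each of its finite diagrams has a limit in $\mathbf{Reg}$ whose vertex is a partitioned assembly. Primeness is not invariant under isomorphism in $\mathbf{Reg}$, so this condition can be weaker.

**Example 5.** *There is an implicative algebra that is not uniformly supercoherent, although $\mathbf{PAsm}$ is a projective cover closed up to isomorphism.*

Take the five-element Heyting algebra $H=\{\bot,c,d,c\vee d,\top\}$ with $c\wedge d=\bot$, and the separator $\{\top\}$. Then $P(I)=H^I$, ordered pointwise. A predicate is prime exactly when its values lie in $\{c,d,\top\}$: necessity follows by reindexing to points, and sufficiency by choosing witnesses pointwise. So (S2) holds, while (S1) fails because $c\wedge d=\bot$.

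By Steps 2 and 3, a finite diagram in $\mathbf{PAsm}$ has a limit $(L,\lambda)$ in $\mathbf{Reg}$ with $\lambda$ valued in $\{\bot,c,d,\top\}$. Let $L'=\{l:\lambda(l)\ne\bot\}$. Then $(L',\lambda|_{L'})$ is a partitioned assembly. The graph of its inclusion in $(L,\lambda)$ is an isomorphism, with the converse relation as inverse. ∎

A vanishing meet is the only obstruction.

**Theorem 6.** $\mathbb A$ is uniformly supercoherent if and only if $\mathbf{PAsm}$ is a projective cover closed up to isomorphism and no finite meet of primes in $P(1)$ equals $\bot$.

*Proof.* Existential quantification along $\emptyset\to1$ yields $\bot\in P(1)$. This map has no section, so $\bot$ is not prime. With Theorem 1, this proves necessity.

For sufficiency, (S2) holds by Step 1. By the proof of Step 2, it suffices to show that $\alpha$ is prime whenever $(A,\alpha)$ is a finite product in $\Gamma$ of partitioned assemblies. By Step 3, it is also their product in $\mathbf{Reg}$. The hypothesis and Lemma 3 then give an isomorphism $\hat m:(J,\rho)\to(A,\alpha)$ with $\rho$ prime. By Lemma 2(b), $\alpha=\exists_m\rho$.

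*The function $m$ is surjective.* For each point $a:1\to A$, the predicate $a^*\alpha$ is a finite meet of primes, so it is not $\bot$. By Beck–Chevalley, $m^{-1}(a)$ is nonempty.

*The function $m$ is injective.* Suppose $mj=mj'$. Since $j^*\rho\wedge j'^*\rho\ne\bot$, (S2) writes this meet as $\exists_{K\to1}\sigma$ with $\sigma$ prime and $K$ nonempty. The constant functions with values $j$ and $j'$ are then arrows $(K,\sigma)\to(J,\rho)$ of $\Gamma$, and they have the same composite with $m$. As $\hat m$ is monic, Lemma 3 makes them equal. So $j=j'$.

Hence $\alpha=(m^{-1})^*\rho$, which is prime. ∎

The extra condition is automatic when $P(1)$ has exactly two elements, as in ordinary realizability. In that case Theorem 1 holds under either reading.
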